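\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On arithmetic Coxeter polytopes with a non-arithmetic facet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 22E40, 11H56}

\begin{document}

\begin{abstract}
In every dimension from $4$ to $10$ we construct an arithmetic hyperbolic Coxeter polytope with a facet that is a non-arithmetic Coxeter polytope. This answers a question of Bogachev and Kolpakov. In dimensions $4$ and $6$ the polytope can be chosen compact. In dimensions $5$ to $10$, a single commensurability class of arithmetic polytopes has Coxeter facets in infinitely many commensurability classes.
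\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Vinberg \cite{vinberg67}, the arithmeticity of a hyperbolic reflection group can be read off from its fundamental polytope. Let $P\subseteq\HH^n$ be a \emph{Coxeter polytope}, that is, a convex polytope of finite volume whose dihedral angles are submultiples of $\pi$. The reflections in its facets generate a lattice $\Gamma_P$. We call $P$ \emph{quasi-arithmetic} if $\Gamma_P$ lies in the orthogonal group of a quadratic space over a totally real number field, of signature $(n,1)$ at one real place and definite at the others. It is \emph{arithmetic} if moreover $\Gamma_P$ is commensurable with the group of integral points, and \emph{properly quasi-arithmetic} otherwise. Two Coxeter polytopes are \emph{commensurable} if their groups have conjugate subgroups of finite index.

A face of $P$ may again be a Coxeter polytope, in which case we call it a \emph{Coxeter face}. Bogachev and Kolpakov \cite{bogachev.kolpakov} studied which properties such a face inherits, and proved the following:
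\begin{enumerate}
\item Coxeter faces of quasi-arithmetic polytopes are quasi-arithmetic;
\item a facet of an arithmetic polytope is arithmetic if all the dihedral angles along it have the form $\pi/2m$;
\item an arithmetic polytope can have a properly quasi-arithmetic Coxeter face.
\end{enumerate}
All the faces that they found in (3) are polygons, and this led them to ask for larger ones \cite[Question~7.4]{bogachev.kolpakov}. We are not aware of an earlier example of dimension at least $3$.

The purpose of this paper is to show that arithmeticity can be lost already in codimension one, for faces of every dimension from $3$ to $9$.

\begin{theorem}\label{thm:main}
For every $n$ with $4\le n\le 10$ there is an arithmetic Coxeter polytope in $\HH^n$ with a properly quasi-arithmetic Coxeter facet. More precisely:
\begin{enumerate}
\item for $n=4$ and $n=6$ there is a compact example, defined over $\QQ(\sqrt5)$;
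\item for $5\le n\le 10$ there is a sequence $(P_{n,k})_{k\ge1}$ of pairwise commensurable examples, defined over $\QQ$, with properly quasi-arithmetic Coxeter facets $F_{n,k}$ that fall into infinitely many commensurability classes.
\end{enumerate}
\end{theorem}

The stabilizer in $\Gamma_P$ of the hyperplane spanned by a facet $F$ is always an arithmetic lattice when $P$ is arithmetic. However, if $F$ meets another facet at an odd submultiple of $\pi$, then the corresponding generator of $\Gamma_F$ need not belong to this stabilizer. In Proposition~\ref{prop:denominators} we bound the primes at which such a generator can fail to be integral. This gives the following extension of (2).

\begin{corollary}\label{cor:prime.power}
Let $F$ be a Coxeter facet of an arithmetic Coxeter polytope of dimension at least $3$. If $F$ is not arithmetic, then it meets some other facet at an angle $\pi/p^a$, where $p$ is an odd prime.
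\end{corollary}

The responsible angle is $\pi/5$ in the first part of Theorem~\ref{thm:main}, and $\pi/3$ in the second.

Let us point out some related work. Dotti and Kolpakov \cite{dotti.kolpakov} found infinitely many commensurability classes of quasi-arithmetic Coxeter polygons. Bogachev, Douba and Raimbault \cite{bdr} proved that Makarov's garlands, which are chains of polytopes glued along facets, give infinitely many commensurability classes in $\HH^4$ and $\HH^5$. The $F_{n,k}$ are garlands too. The novelty here is that they are facets of arithmetic polytopes. We do not claim that the individual polytopes below are all new. For instance, $F_{9,1}$ is a truncated simplex of the kind arising from Maxwell's diagrams of level two \cite{maxwell}, and our compact $6$-polytope is commensurable with one of Bugaenko's \cite{bugaenko}.

\subsection*{Strategy and outline}
We look for arithmetic polytopes with two facets that meet at an odd submultiple of $\pi$, and such that every facet meeting their common ridge is orthogonal to both. Inside one of the two facets, the ridge is then a wall that meets other walls only at right angles, so it does not spoil the Coxeter property. Its distances to the remaining walls, on the other hand, acquire a denominator. In the non-compact case we place the ridge at a cusp, in a factor of type $\widetilde A_2$. Enlarging this triangle produces the sequence $P_{n,k}$, and the shape of the cusp of the commensurator distinguishes the facets. All the computations can be done by hand.

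In Section~\ref{sec:preliminaries} we collect the facts on acute-angled polytopes that we need. In Section~\ref{sec:criteria} we prove Corollary~\ref{cor:prime.power} and state criteria for finite volume and for compactness. The examples are constructed in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{vinberg85} for background on hyperbolic reflection groups. Let $V$ be a real quadratic space of signature $(n,1)$. We fix a component of $\{x\in V: x^2<0\}$, called the \emph{future cone}, and let $\HH^n$ be the set of its rays. For $u,v\in V$ of positive norm, set
\[
\kappa(u,v)=\frac{4(u\cdot v)^2}{u^2\,v^2}.
\]
Two distinct hyperplanes $u^\perp$ and $v^\perp$ meet in $\HH^n$ if and only if $\kappa(u,v)<4$. In that case $\kappa(u,v)=4\cos^2\theta$, where $\theta$ is their angle. The product of the reflections in $u$ and $v$ has trace $\dim V-4+\kappa(u,v)$. A finite set of vectors is \emph{elliptic} if its Gram matrix is positive definite. The next lemma summarizes results of Vinberg.

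\begin{lemma}\label{lem:vinberg}
Let $\cA$ be a finite set of vectors of positive norm spanning $V$, with $u\cdot v\le0$ for all distinct $u,v\in\cA$. Assume that
\[
P=\{x\in\HH^n : x\cdot u\le 0\text{ for all }u\in\cA\}
\]
has non-empty interior. Then:
\begin{enumerate}
\item The faces of $P$ of codimension $m$ are the sets $P\cap I^\perp$, where $I\subseteq\cA$ is elliptic with $m$ elements. Inside $I^\perp$, such a face is defined by the orthogonal projections $\bar u$ of those $u\in\cA\setminus I$ for which $I\cup\{u\}$ is elliptic. These projections again have non-positive products.
\item If $P$ has finite volume, then it is a Coxeter polytope if and only if, for all distinct $u,v\in\cA$, either $\kappa(u,v)\ge4$ or $\kappa(u,v)=4\cos^2(\pi/m)$ with $m\ge2$ an integer.
\item If $P$ is a Coxeter polytope, then it is arithmetic if and only if it is quasi-arithmetic and all the numbers $\kappa(u,v)$, for $u,v\in\cA$, are algebraic integers.
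\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) see \cite[\S\S1--3]{vinberg85}. Part (3) is \cite[Theorem~2]{vinberg67}. There the integrality condition is imposed on all cyclic products of the Gram matrix, normalized to have diagonal entries $2$. The $\kappa(u,v)$ are the cyclic products of length two, and they are the squares of the entries. Hence the two conditions agree.
\end{proof}

Note that $P$ is quasi-arithmetic as soon as the Gram matrix of $\cA$ has entries in a totally real field and all its non-trivial conjugates are positive semidefinite. For a facet $P\cap w^\perp$, the projections in (1) satisfy
\begin{equation}\label{eq:projection}
\bar u\cdot\bar v=u\cdot v-\frac{(u\cdot w)(v\cdot w)}{w^2}.
\end{equation}

We will also use the upper half-space $E\times\RR_{>0}$, where $E$ is a Euclidean space of dimension $n-1$. Take $V=E\oplus\RR^2$ with $(x;a,b)^2=|x|^2-2ab$. For $c\in E$ and $\rho\in\RR$ put $\sigma(c,\rho)=(c;1,(|c|^2-\rho)/2)$, so that
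\begin{equation}\label{eq:spheres}
\sigma(c,\rho)\cdot\sigma(c',\rho')=\tfrac12\bigl(\rho+\rho'-|c-c'|^2\bigr),\qquad
\sigma(c,\rho)\cdot(u;0,\lambda)=u\cdot c-\lambda.
\end{equation}
The point $(x,t)$ corresponds to the ray of $\sigma(x,-t^2)$. Thus, for $\rho>0$, the vector $\sigma(c,\rho)$ defines the exterior of the hemisphere with center $c$ and radius $\sqrt\rho$. The vector $(u;0,\lambda)$ defines the vertical half-space $u\cdot x\le\lambda$.

\begin{lemma}\label{lem:shimizu}
Suppose that a discrete group of isometries of $E\times\RR_{>0}$ contains the reflection in a hemisphere of radius $R$. Then every non-trivial translation of $E$ in the group has length at least $R$.
\end{lemma}
\begin{proof}
The reflection and a translation of length $\lambda$ preserve a vertical half-plane through the center of the hemisphere. On it, the translation and its conjugate by the reflection act as $z\mapsto z+\lambda$ and $z\mapsto z/(1+\lambda z/R^2)$. They generate a discrete group, so $\lambda^2/R^2\ge1$ by Shimizu's lemma \cite{shimizu}.
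\end{proof}

\section{The criteria}\label{sec:criteria}

This section contains three criteria. The first one tells us where to look for a non-arithmetic facet. The case of even angles in its proof goes back to \cite{bogachev.kolpakov}.

\begin{proposition}\label{prop:denominators}
Let $P\subseteq\HH^n$ be an arithmetic Coxeter polytope and $F$ a facet, meeting its neighbors at angles $\pi/m_1,\dots,\pi/m_s$. Let $N$ be the product of the odd primes $p$ such that some $m_i$ is a power of $p$. Then all the numbers $\kappa$ of $F$ are integral over $\ZZ[1/N]$.
\end{proposition}
\begin{proof}
Let $e_0,e_1,\dots$ be the outer normals of $P$, scaled to have norm $2$, where $e_0$ belongs to $F$ and $e_1,\dots,e_s$ to its neighbors. By Lemma~\ref{lem:vinberg}, the products $e_i\cdot e_j$ are integers of a number field $K\subseteq\RR$. Put $A=\mathcal O_K[1/N]$. The module $L=\sum Ae_i$ is invariant under $\Gamma_P$, and $M=L\cap e_0^\perp$ is a finitely generated $A$-module spanning a $K$-form of $e_0^\perp$. We claim that, for $1\le i\le s$, the reflection $\bar s_i$ of $e_0^\perp$ in $\bar e_i$ preserves $M$.

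If $m_i$ is even, then $\Gamma_P$ contains the rotation by $\pi$ in the plane spanned by $e_0$ and $e_i$. Its restriction to $e_0^\perp$ is $\bar s_i$, so the claim holds. If $m_i$ is odd, put $a=e_0\cdot e_i$. For $x\in e_0^\perp$ we have
\[
\bar s_i(x)=x-\frac{2\,x\cdot e_i}{4-a^2}\,(2e_i-ae_0),
\qquad 4-a^2=(1-\zeta)(1-\zeta^{-1}),
\]
where $\zeta$ is a primitive $m_i$-th root of unity. The number $1-\zeta$ divides $p$ if $m_i$ is a power of a prime $p$, and it is a unit otherwise. Hence $4-a^2\in A^\times$, which proves the claim.

It follows that the trace $n-4+\kappa(\bar e_i,\bar e_j)$ of $\bar s_i\bar s_j$ lies in $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime.power}]
The facet $F$ is quasi-arithmetic by \cite[Theorem~1.4]{bogachev.kolpakov}. If $N=1$, it is arithmetic by Proposition~\ref{prop:denominators} and Lemma~\ref{lem:vinberg}.
\end{proof}

The second criterion is a form of the classical truncation by polar hyperplanes (cf.\ \cite{maxwell,vinberg85}).

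\begin{lemma}\label{lem:volume}
Let $C\subseteq V$ be the cone spanned by $w_1,\dots,w_m$, where each $w_j$ either has positive norm or lies in the closure of the future cone. Then the set of $x\in\HH^n$ that lie in $C$ and satisfy $x\cdot w_j\le0$ whenever $w_j^2>0$ has finite volume.
\end{lemma}
\begin{proof}
Fix $o$ in the future cone. Our set is contained in the polyhedral cone
\[
C'=\{x\in C: x\cdot o\le0\text{ and }x\cdot w_j\le0\text{ for all }j\}.
\]
If $x=\sum l_jw_j\in C'$ with $l_j\ge0$, then $x^2=\sum l_j\,x\cdot w_j\le0$. So $C'$ is spanned by finitely many vectors in the closure of the future cone. The convex hull of finitely many points of $\HH^n\cup\partial\HH^n$ has finite volume.
\end{proof}

The third one is a variant of Vinberg's compactness test \cite[\S4]{vinberg85}.

\begin{lemma}\label{lem:compact}
In the situation of Lemma~\ref{lem:vinberg}, let $\cV$ be a non-empty family of elliptic subsets of $\cA$ with $n$ elements. Assume that every set obtained by deleting one element from a member of $\cV$ is contained in two members of $\cV$. Then $P$ is compact.
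\end{lemma}
\begin{proof}
The inequalities $x\cdot u\le0$, for $u\in\cA$, define the cone over a Euclidean polytope. Each member of $\cV$ gives a simple vertex of this polytope that lies in $\HH^n$. By assumption, each of its $n$ edges leads to another such vertex. The edge graph of a polytope is connected, so all the vertices lie in $\HH^n$.
\end{proof}

\section{The examples}\label{sec:examples}

We now construct the polytopes. Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:compact} and~\ref{thm:family}.

\subsection*{The compact examples}
Let $\ph=(1+\sqrt5)/2$. Let $u_1,u_2,u_3$ be simple roots of type $H_3$ in a Euclidean space $U$, and let $u_1^*,u_2^*,u_3^*$ be the dual basis. The two Gram matrices are
\[
\begin{pmatrix}2&-\ph&0\\-\ph&2&-1\\0&-1&2\end{pmatrix}
\qquad\text{and}\qquad
\frac12\begin{pmatrix}3\ph^2&2\ph^3&\ph^3\\2\ph^3&4\ph^2&2\ph^2\\\ph^3&2\ph^2&2+\ph\end{pmatrix}.
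\]
Let $v_i,v_i^*$ be the same vectors in a second copy $U'$ of $U$. In the orthogonal sum $V=U\oplus U'\oplus\RR z$, with $z^2=-2\ph^3$, put
\begin{gather*}
b=z-u_2^*-v_2^*,\qquad g=\ph^{-1}z-2u_3^*,\qquad h=\ph^{-1}z-2v_3^*,\\
e=\ph^2z-2\ph(u_3^*+v_1^*),\qquad f=\ph^2z-2\ph(v_3^*+u_1^*).
\end{gather*}
Let $Q\subseteq\HH^6$ be defined by the eleven vectors $u_i,v_i,b,g,h,e,f$, where the future cone is the one containing $z$. Exchanging $U$ and $U'$ is a symmetry of $Q$ that swaps $g$ with $h$ and $e$ with $f$.

\begin{theorem}\label{thm:compact}
The polytope $Q\subseteq\HH^6$ and its face $Q'=Q\cap u_1^\perp\cap u_2^\perp\subseteq\HH^4$ are compact arithmetic Coxeter polytopes. Their facets $Q\cap h^\perp$ and $Q'\cap h^\perp$ are properly quasi-arithmetic Coxeter polytopes.
\end{theorem}
\begin{proof}
The vectors $g$ and $h$ have norm $4$, and the other nine have norm $2$. Up to the symmetry, the non-zero products of distinct vectors are the following:
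\[
\begin{array}{c|ccccccccc}
\text{pair}&u_1,u_2&u_2,u_3&u_2,b&u_3,g&g,h&e,g&e,u_3&e,v_1&e,f\\\hline
\text{product}&-\ph&-1&-1&-2&-2\ph&-2&-2\ph&-2\ph&-2\ph^4\\
\kappa&\ph^2&1&1&2&\ph^2&2&4\ph^2&4\ph^2&4\ph^8\\
\text{angle}&\pi/5&\pi/3&\pi/3&\pi/4&\pi/5&\pi/4&-&-&-
\end{array}
\]
For small $\varepsilon>0$, the point $z-\varepsilon\sum(u_i^*+v_i^*)$ is interior to $Q$. Hence Lemma~\ref{lem:vinberg} applies.

\emph{Step 1: $Q$ is compact.} Put $X=\{u_1,u_2,u_3\}$, $X'=\{v_1,v_2,v_3\}$ and $S=X\cup X'\cup\{b\}$. Call the pairs $(u_3,v_3)$, $(u_3,v_1)$, $(u_1,v_3)$ \emph{exceptional}. Their complements in $S$ are the paths
\[
S_0=\{u_1,u_2,b,v_2,v_1\},\qquad S_e=\{u_1,u_2,b,v_2,v_3\},\qquad S_f=\{v_1,v_2,b,u_2,u_3\},
\]
with Coxeter labels $[5,3,3,5]$, $[5,3,3,3]$ and $[5,3,3,3]$. All their proper subsets are elliptic. Let $\cV$ consist of the following sets:
\begin{enumerate}
\item[(a)] $S\setminus\{b\}$;
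\item[(b)] $\{h\}\cup S\setminus\{x,y\}$, where $(x,y)\in(X\cup\{b\})\times X'$ is not exceptional;
\item[(c)] $\{g\}\cup S\setminus\{x,y\}$, where $(x,y)\in X\times(X'\cup\{b\})$ is not exceptional;
\item[(d)] four elements of $S_0$ together with $\{g,h\}$;
\item[(e)] four elements of $S_e$ together with $\{e,g\}$ or $\{e,h\}$;
\item[(f)] four elements of $S_f$ together with $\{f,g\}$ or $\{f,h\}$.
\end{enumerate}
These sets are elliptic. Indeed, (a) has type $2H_3$. Writing $H_2$ for the dihedral diagram with label $5$, the types in (b) are
\[
\begin{array}{c|ccc}
&y=v_1&y=v_2&y=v_3\\\hline
x=b&H_3+B_3&H_3+B_2+A_1&H_3+H_2+A_1\\
x=u_1&B_6&A_3+B_2+A_1&-\\
x=u_2&B_4+2A_1&B_2+4A_1&H_3+3A_1\\
x=u_3&-&H_3+B_2+A_1&-
\end{array}
\]
The elliptic pair $\{g,h\}$ is orthogonal to $S_0$, and the elliptic pair $\{e,g\}$ is orthogonal to $S_e$. The set $S_e\cup\{h\}$ is orthogonal to $e$ and is a path with labels $[5,3,3,3,4]$, which becomes elliptic when any element of $S_e$ is deleted. The remaining cases follow by symmetry.

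Now let $J$ be obtained by deleting one element from a member of $\cV$. We check that $J$ lies in two members.
\begin{itemize}
\item If $J$ contains $e$, or $f$, or both $g$ and $h$, then it lies in two members of type (e), (f) or (d), respectively.
\item Suppose that $J=\{h\}\cup S\setminus I$ with $|I|=3$. Every member containing $h$ omits a pair in $(X\cup\{b\})\times X'$. So $I$ meets both $X\cup\{b\}$ and $X'$, and therefore contains exactly two such pairs. Each of them gives a member containing $J$: one of type (b) if the pair is not exceptional, and $J\cup\{g\}$, $J\cup\{e\}$ or $J\cup\{f\}$ otherwise. The case $J=\{g\}\cup S\setminus I$ is symmetric.
\item Suppose that $J\subseteq S$. If $b\notin J$, then $J$ lies in (a) and in a member of type (b) or (c). If $b\in J$, then $J$ is the complement of a non-exceptional pair in $X\times X'$, so it lies in a member of type (b) and in one of type (c).
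\end{itemize}
By Lemma~\ref{lem:compact}, $Q$ is compact.

\emph{Step 2: $Q$ is arithmetic.} By the first table, $Q$ is a Coxeter polytope and all its $\kappa$ are algebraic integers. The vectors lie in the $\QQ(\sqrt5)$-span of the $u_i$, the $v_i$ and $z$. The conjugate of this quadratic space is positive definite, because the minors $2$, $3-\ph$, $4-2\ph$ of the Gram matrix of $H_3$ are totally positive and the conjugate of $-2\ph^3$ is positive. Hence $Q$ is arithmetic, and its Coxeter faces are quasi-arithmetic.

\emph{Step 3: the facet $Q\cap h^\perp$.} All the other ten vectors define facets of it. Only $v_3$, $f$ and $g$ change under projection, and \eqref{eq:projection} gives $\bar v_3^2=\bar f^2=1$ and $\bar g^2=3-\ph$. The non-zero values of $\kappa$ that involve them are
\begin{gather*}
\kappa(\bar v_3,v_2)=2,\qquad\kappa(\bar v_3,\bar f)=4\ph^6,\qquad\kappa(\bar f,u_1)=8\ph^2,\qquad\kappa(\bar f,e)=8\ph^8,\\
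\kappa(\bar g,\bar v_3)=\kappa(\bar g,\bar f)=\frac{4\ph^2}{3-\ph},\qquad
\kappa(\bar g,u_3)=\kappa(\bar g,e)=\frac{8}{3-\ph}.
\end{gather*}
All but the first are larger than $4$, so the facet is a Coxeter polytope. It is not arithmetic, since $\kappa(\bar g,e)$ has norm $64/5$ over $\QQ$.

\emph{Step 4: the face $Q'$.} The vector $f$ does not define a facet of $Q'$, and only $b$ and $u_3$ change under projection. These two have the same component in the plane of $u_1,u_2$, of norm $2/(3-\ph)$. Their projections therefore have norm $2/(2+\ph)$, and $\kappa(\bar b,\bar u_3)=4\ph^4$. Every other $\kappa$ involving $b$ or $u_3$ is multiplied by $2+\ph$. Thus $\kappa(\bar b,v_2)=2+\ph=4\cos^2(\pi/10)$, while the other non-zero values that change become or remain larger than $4$. So $Q'$ is an arithmetic Coxeter polytope.

The same computation, applied to $Q\cap h^\perp$, shows that $Q'\cap h^\perp$ is a Coxeter polytope. It does not change $\kappa(\bar g,e)$, so this polytope is not arithmetic.
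\end{proof}

\subsection*{The non-compact examples}
Let $R$ be one of the root systems
\[
A_2,\qquad A_2+A_1,\qquad 2A_2,\qquad A_5,\qquad E_6,\qquad E_6+A_1,
\]
with roots of norm $2$, and put $n=\operatorname{rk}R+3$. These choices give $n=5,\dots,10$. Let $Y$ be the span of $R$ and $\Delta\subseteq Y$ an alcove of its affine Weyl group \cite[Chapter~VI]{bourbaki}. We choose three special vertices $p_0,p_1,p_2$ of $\Delta$ as follows:
\begin{itemize}
\item for $A_2$ and $E_6$, all three special vertices;
\item for $A_5$, every second vertex along the cycle $\widetilde A_5$;
\item for $2A_2$, the three vertices on the diagonal;
\item if there is a summand $A_1$, the points chosen for the other summand, placed at one fixed end of the segment that is the alcove of $A_1$.
\end{itemize}
The squared distance $\delta$ between any two of the $p_i$ is $2/3$ for $n=5,6$, and $4/3$ for $n\ge7$. Put
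\[
\ell=4-\delta\in\{10/3,\ 8/3\}.
\]
Let $T\subseteq\RR^2$ be an equilateral triangle with center $0$, vertices $q_0,q_1,q_2$ and side length $\sqrt\ell$. In the upper half-space over $E=Y\oplus\RR^2$, consider the following vectors:
\begin{itemize}
\item the vectors $\alpha$ of norm $2$ that define the vertical half-spaces bounding $\Delta$;
\item the vectors $r_i=((0,-3q_i);0,\ell/2)$ of norm $3\ell$, where $r_i$ defines the side of $T$ opposite to $q_i$;
\item the vectors $\sigma_i=\sigma((p_i,q_i),2)$.
\end{itemize}

For each vertex $v$ of $\Delta$, there is a unique vector $\sigma_v=\sigma((v,z_v),\rho_v)$ orthogonal to $\sigma_0,\sigma_1,\sigma_2$. Indeed, put $d_i=|v-p_i|^2$ and let $d$ be the mean of the $d_i$. By \eqref{eq:spheres}, the conditions are $d_i+|z_v-q_i|^2=2+\rho_v$. Since $|q_i|^2=\ell/3$ and $\sum(z_v\cdot q_i)^2=\ell|z_v|^2/2$, they are equivalent to
\begin{equation}\label{eq:rho}
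z_v\cdot q_i=\frac{d_i-d}{2},\qquad
\rho_v=d+\frac\ell3-2+\frac1{2\ell}\sum_i(d_i-d)^2.
\end{equation}
Let $P_n\subseteq\HH^n$ be defined by the $\alpha$, the $r_i$, the $\sigma_i$, and those $\sigma_v$ with $\rho_v>0$.

\begin{proposition}\label{prop:noncompact}
For $5\le n\le10$, the polytope $P_n$ is an arithmetic Coxeter polytope. Moreover, if $w$ is a defining vector different from $r_0,r_1,r_2$, then for each $i$ either $\kappa(w,r_i)=0$ or $\kappa(w,r_i)\ge4$.
\end{proposition}
\begin{proof}
We first show that the volume is finite. Let $C$ be the cone spanned by the $r_i$ and all the $\sigma_v$. A point $x=\sigma((y,z),-t^2)$ of $P_n$ has $y\in\Delta$, so $y=\sum l_vv$ with $l_v\ge0$ and $\sum l_v=1$. Then $x-\sum l_v\sigma_v$ has the form $((0,*);0,*)$, so it equals $\sum c_ir_i$ for some $c_i\in\RR$. We have $r_i\cdot\sigma_j=0$ for $i\ne j$ and $r_i\cdot\sigma_i=-3\ell/2$. Hence the inequalities $x\cdot\sigma_i\le0$ give $c_i\ge0$. Thus $x\in C$, and Lemma~\ref{lem:volume} applies.

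Next we compute the products. Two distinct vectors $\alpha$ have product $0$, $-1$ or $-2$, and $\alpha\cdot r_i=0$. Since $p_i$ is special, $\alpha\cdot\sigma_i\in\{0,-1\}$. For $i\ne j$ we have $\sigma_i\cdot\sigma_j=(4-\delta-\ell)/2=0$. The other non-zero products among these vectors are negative, with
\begin{equation}\label{eq:kappa}
\kappa(r_i,r_j)=1,\qquad\kappa(r_i,\sigma_i)=3\ell/2\in\{5,4\}.
\end{equation}

It remains to treat the $\sigma_v$. The alcove of $E_6$ has the vertices $p_i$ of mark $1$, their neighbors $m_i$ of mark $2$, and one vertex $o$ of mark $3$. Formula \eqref{eq:rho} gives the following values, where the $d_i$ are listed up to order.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
R&v&(d_0,d_1,d_2)&\rho_v\\\hline
A_2&p_i&(0,\frac23,\frac23)&-\frac25\\
2A_2,\ A_5,\ E_6&p_i&(0,\frac43,\frac43)&0\\
2A_2&\text{any other}&(\frac23,\frac23,\frac43)&-\frac16\\
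A_5&\text{any other}&(\frac56,\frac56,\frac32)&0\\
E_6&m_i&(\frac12,\frac56,\frac56)&-\frac38\\
E_6&o&(\frac23,\frac23,\frac23)&-\frac49
\end{array}
\]
So no $\sigma_v$ is a defining vector for $n=5,7,8,9$. For $n=6,10$, each vertex $v$ in the table has a copy $v'$ at the other end of the segment, whose squared length is $1/2$. Then $z_{v'}=z_v$ and $\rho_{v'}=\rho_v+1/2>0$. The vector $\sigma_{v'}$ is orthogonal to the $\sigma_i$ and to all but two of the $\alpha$. Its products with those two are $-1/\mu$ and $-1$, where $\mu$ is the mark of $v$. Furthermore
\[
\sigma_{v'}\cdot r_j=-\tfrac12\bigl(3(d_j-d)+\ell\bigr).
\]

For $n=6$ we have $\rho_{p_i'}=1/10$ and $z_{p_i}=-q_i/5$. The products of $\sigma_{p_i'}$ with the $r_j$ are $-1,-2,-2$, and $\sigma_{p_i'}\cdot\sigma_{p_j'}=-3/10$ for $i\ne j$. The non-zero values of $\kappa$ are therefore $20$ with the $\alpha$, then $4,16,16$ with the $r_j$, and $36$ with the other $\sigma_{p_j'}$.

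For $n=10$ we have $\rho_{v'}=1/(2\mu^2)$. The non-zero values of $\kappa$ with the $\alpha$ are thus $4$ and $4\mu^2$. With the $r_j$ we find
\[
\begin{array}{c|c|c|c}
v&z_v&\sigma_{v'}\cdot r_j&\kappa\\\hline
p_i&-q_i/2&0,\ -2,\ -2&0,\ 4,\ 4\\
m_i&-q_i/8&-1,\ -3/2,\ -3/2&4,\ 9,\ 9\\
o&0&-4/3,\ -4/3,\ -4/3&16,\ 16,\ 16
\end{array}
\]
The mutual products, for $i\ne j$, follow from \eqref{eq:spheres}:
\[
\begin{array}{c|cccccc}
v,w&p_i,p_j&p_i,m_i&p_i,m_j&p_i,o&m_i,m_j&m_i,o\\\hline
|v-w|^2&4/3&1/2&5/6&2/3&1/3&1/6\\
|z_v-z_w|^2&2/3&1/8&7/24&2/9&1/24&1/72\\
\sigma_{v'}\cdot\sigma_{w'}&-1/2&0&-1/4&-1/6&-1/16&0\\
\kappa&4&0&4&4&1&0
\end{array}
\]

In all cases, the products of distinct defining vectors are rational and non-positive, and every $\kappa$ is $0$, $1$ or an integer $\ge4$. The points high above the interior of $\Delta\times T$ are interior to $P_n$. We conclude by Lemma~\ref{lem:vinberg}.
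\end{proof}

\begin{remark}
The condition $\kappa(r_0,\sigma_0)\ge4$ has a meaning for lattices. Let $L$ be spanned by the $\alpha$ and the $\sigma_i$, and put $M=L\cap r_0^\perp$. Then $\kappa(r_0,\sigma_0)=2\operatorname{disc}(L)/\operatorname{disc}(M)$. So the condition is the inequality $|\operatorname{disc}(L)|\ge2|\operatorname{disc}(M)|$, under which Brandhorst and Mezzedimi show that a Weyl chamber of $L$ cuts out a Weyl chamber of $M$ \cite[Proposition~2.2]{brandhorst.mezzedimi}.
\end{remark}

We now enlarge the triangle, in the manner of Allcock's doubling construction \cite{allcock}. Let $W$ be the group generated by the reflections in $r_0,r_1,r_2$. It acts trivially on $Y$, and it tiles $\RR^2$ by copies of $T$. For $k\ge1$, the triangle $T_k=q_1+k(T-q_1)$ is a union of $k^2$ tiles. Put
\[
P_{n,k}=\bigcup_{w\in W,\ wT\subseteq T_k}wP_n,\qquad F_{n,k}=P_{n,k}\cap r_0^\perp.
\]

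\begin{theorem}\label{thm:family}
Let $5\le n\le10$. Each $P_{n,k}$ is an arithmetic Coxeter polytope commensurable with $P_n$, and its facet $F_{n,k}$ is a properly quasi-arithmetic Coxeter polytope. A commensurability class contains $F_{n,k}$ for at most finitely many $k$.
\end{theorem}
\begin{proof}
\emph{Step 1: $P_{n,k}$ is a Coxeter polytope.} Let $B\subseteq E$ be the open ball under one of the hemispheres of $P_n$. By Proposition~\ref{prop:noncompact}, each side of $Y\times T$ either passes through the center of $B$ or has $B$ on its inner side. Let $W_B\subseteq W$ be the finite group generated by the reflections in the sides of the first kind. It preserves $B$, and it moves any point of $B$ into $Y\times T$. Hence, for $w,w'\in W$,
\begin{equation}\label{eq:local}
wB\cap(Y\times w'T)\ne\emptyset\quad\Longrightarrow\quad wB=w'B.
\end{equation}
It follows that $P_{n,k}$ is the region above $\Delta\times T_k$ and outside the hemispheres over all the balls $wB$ with $wT\subseteq T_k$. The centers of these balls lie in $\Delta\times T_k$.

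If two of these balls meet, or if one of them meets the hyperplane through a side of $T_k$, then they do so over some tile. By \eqref{eq:local}, an element of $W$ carries the two walls to walls of $P_n$. So $P_{n,k}$ is a Coxeter polytope, and every wall other than the sides of $T_k$ is orthogonal to or disjoint from each of those sides. The group of $P_{n,k}$ has index $k^2$ in that of $P_n$, hence it is arithmetic.

\emph{Step 2: the facet.} The only neighbors of $F_{n,k}$ that are not orthogonal to it are the other two sides of $T_k$. They meet it at the angle $\pi/3$ and project to two parallel walls. By \eqref{eq:projection}, their values of $\kappa$ with all the other neighbors are multiplied by $4/3$. These values were $0$ or at least $4$, so $F_{n,k}$ is a Coxeter polytope. It is defined over $\QQ$, hence quasi-arithmetic.

For every $k$, the vectors $r_2$ and $\sigma_2$ define neighbors of $F_{n,k}$. By \eqref{eq:kappa},
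\[
\kappa(\bar r_2,\sigma_2)=2\ell\in\{20/3,\ 16/3\}.
\]
Thus $F_{n,k}$ is not arithmetic.

\emph{Step 3: commensurability.} View $F_{n,k}$ in the upper half-space over $Y\oplus\RR$, where the last coordinate is the signed distance from $q_1$ along the line $q_1q_2$. Then $F_{n,k}$ lies above $\Delta\times[0,k\sqrt\ell]$. The vertices of the tiling on this line run cyclically through the three $W$-orbits. Hence, for $0\le j\le k$, the polytope $F_{n,k}$ has a wall $\Sigma_j$ which is the hemisphere of radius $\sqrt2$ with center $(p_{j+1},j\sqrt\ell)$. Here the index of $p$ is taken modulo $3$.

Let $\Lambda_k$ be the commensurator of the reflection group of $F_{n,k}$. By Margulis' theorem \cite[Chapter~IX]{margulis}, the commensurator of a non-arithmetic lattice is again a lattice. Let $N_k\subseteq Y\oplus\RR$ be the lattice of translations in $\Lambda_k$. It contains $R$ and $(0,2k\sqrt\ell)$, so its minimal length is exactly $\sqrt2$ by Lemma~\ref{lem:shimizu}. Write $N_k\cap Y^\perp=\ZZ\cdot(0,\lambda_k)$ with $\lambda_k>0$. Then $\lambda_k$ is a rational multiple of $\sqrt\ell$.

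Assume that infinitely many $F_{n,k}$ are commensurable, and restrict to these $k$. The groups $\Lambda_k$ are conjugate and have finitely many cusps, so the $N_k$ lie in finitely many similarity classes. Having the same minimal length, they lie in finitely many isometry classes. The hyperplane $Y$ is spanned by minimal vectors of $N_k$, so $\lambda_k$ takes only finitely many values. Therefore there is an integer $m\ge1$ such that $(0,3m\sqrt\ell)\in N_k$ for all our $k$.

Choose such a $k$ with $k\ge3m$. Reflect $\Sigma_1$ in the wall over $Y\times\{0\}$, and then translate it by $(0,3m\sqrt\ell)$. We obtain a mirror of $\Lambda_k$ of radius $\sqrt2$ with center $(p_2,(3m-1)\sqrt\ell)$. The mirror $\Sigma_{3m-1}$ has the same radius and center $(p_0,(3m-1)\sqrt\ell)$. By \eqref{eq:spheres}, this pair of mirrors has
\[
\kappa=\frac{(4-\delta)^2}{4}\in\{25/9,\ 16/9\}.
\]
This number is less than $4$ and is not an algebraic integer. So the two mirrors meet at an irrational multiple of $\pi$, which contradicts the discreteness of $\Lambda_k$.
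\end{proof}

\begin{remark}
The polytopes $Q'$ and $Q$ have $8$ and $11$ facets, and $P_5,\dots,P_{10}$ have $9$, $14$, $12$, $12$, $13$ and $22$ facets. For polytopes defined over $\QQ$, the only odd submultiple of $\pi$ that occurs as an angle is $\pi/3$. By Proposition~\ref{prop:denominators}, the prime $3$ in Step~2 above is therefore the only one that can occur in a denominator. We do not know whether there are examples in dimension $n\ge11$, or compact examples in dimension $5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{allcock}
D.~Allcock, \emph{Infinitely many hyperbolic Coxeter groups through dimension 19}, Geom. Topol. \textbf{10} (2006), 737--758.

\bibitem{bdr}
N.~Bogachev, S.~Douba and J.~Raimbault, \emph{Infinitely many commensurability classes of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$}, arXiv:2309.07691.

\bibitem{bogachev.kolpakov}
N.~Bogachev and A.~Kolpakov, \emph{On faces of quasi-arithmetic Coxeter polytopes}, Int. Math. Res. Not. IMRN (2021), 3078--3096. Numbering as in arXiv:2002.11445.

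\bibitem{bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem{brandhorst.mezzedimi}
S.~Brandhorst and G.~Mezzedimi, \emph{On hyperbolic lattices whose reduced automorphism group is virtually abelian}, with an appendix by S.~Brandhorst and M.~Kirschmer, arXiv:2507.20743.

\bibitem{bugaenko}
V.~O.~Bugaenko, \emph{Groups of automorphisms of unimodular hyperbolic quadratic forms over the ring $\ZZ[(\sqrt5+1)/2]$}, Moscow Univ. Math. Bull. \textbf{39} (1984), 6--14.

\bibitem{dotti.kolpakov}
E.~Dotti and A.~Kolpakov, \emph{Infinitely many quasi-arithmetic maximal reflection groups}, arXiv preprint, 2021.

\bibitem{margulis}
G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.

\bibitem{maxwell}
G.~Maxwell, \emph{Sphere packings and hyperbolic reflection groups}, J. Algebra \textbf{79} (1982), 78--97.

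\bibitem{shimizu}
H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) \textbf{77} (1963), 33--71.

\bibitem{vinberg67}
E.~B.~Vinberg, \emph{Discrete groups generated by reflections in Loba\v{c}evski\u{\i} spaces}, Math. USSR-Sb. \textbf{1} (1967), 429--444.

\bibitem{vinberg85}
E.~B.~Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), 31--75.

\end{thebibliography}

\end{document}
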